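\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\U}{\mathcal U}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{A \(d\)-algebra of convergent sequences whose product\\
does not extend to bounded sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Ben Amor's theorem that the product of a Banach
lattice \(d\)-algebra with a strong order unit can fail to extend to the
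Dedekind completion. The algebra is \(c\times c\times c\times\R\). It is
associative because the even and odd terms of a convergent sequence have the
same limit, and the sequence \(0,1,0,1,\ldots\) prevents an extension. The
underlying compact space has three non-isolated points, and we show that
fewer cannot suffice.
\end{abstract}

\section{Introduction}

Does the product of an Archimedean lattice-ordered algebra always extend to
its Dedekind completion? Huijsmans \cite[Section 7]{Huijsmans1991} posed this
problem, both in general and for \(d\)-algebras, and Wickstead
\cite[Question 4.1]{Wickstead2017} posed it for Banach lattice algebras.
Ben Amor \cite{BenAmor2026} recently showed that the answer is no. We obtain
his result from a smaller example, with a simpler proof.

We work over the reals. A \(d\)-algebra \cite{BernauHuijsmans1990} is a vector
lattice with an associative bilinear product satisfying
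\[
 |a*b|=|a|*|b|.
\]
Such a product is positive, meaning that \(a*b\geq0\) for \(a,b\geq0\).
The Dedekind completion \(A^\delta\) of an Archimedean vector lattice \(A\)
is the Dedekind complete vector lattice, unique up to isomorphism, that
contains \(A\) as an order dense majorizing sublattice; see
\cite{AliprantisBurkinshaw2006} for the terminology.

\begin{theorem}[Ben Amor]\label{thm:main}
There is a Banach lattice \(d\)-algebra \(A\) with a strong order unit, whose
norm is the order-unit norm and is submultiplicative, such that no positive
associative bilinear product on \(A^\delta\) extends the product of \(A\).
\end{theorem}

The proof consists of Lemmas~\ref{lem:lattice} and~\ref{lem:algebra} and
Theorem~\ref{thm:noextension}.

Extensions do exist for Archimedean almost \(f\)-algebras, by Buskes and
van Rooij \cite{BuskesVanRooij2000}, and for commutative Archimedean
\(d\)-algebras, by Toumi \cite[Corollary 3.3]{Toumi2013}. Chil
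\cite[Theorem 6]{Chil2004} stated the latter result without commutativity,
and Theorem~\ref{thm:main} refutes that statement.

We know two earlier proofs of the theorem. Both rest on a function of two
variables with unequal iterated limits. Ben Amor builds an incomplete algebra
of infinite matrices, finds the obstruction in a triangular matrix of zeros
and ones, and then transfers the structure to the norm completion. Toumi
\cite{Toumi2026} avoids the norm completion by using the product
\(f(s,1)g(0,t)\) on \(C([0,1]^2)\). He then has to construct the obstructing
element as a supremum in an abstract Dedekind completion, and he controls it
by cutoff functions and density arguments.

Here the two iterated limits are replaced by the two subsequential limits of
\(0,1,0,1,\ldots\), and neither completion needs to be constructed. The
algebra is already a Banach lattice, its Dedekind completion is obtained by
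writing \(\ell^\infty\) for \(c\), and the obstruction is detected by unit
vectors. The earlier Banach lattices are spaces \(C(K)\) in which \(K\) has
infinitely many non-isolated points. Ours has three, the least possible
number (Proposition~\ref{prop:minimal}).

We keep Ben Amor's strategy, which is to control the left and right products
of one new element by positivity and then compare two bracketings. Our
product follows the familiar pattern of a triangular matrix ring, formed from
a ring, a right module, a left module and a balanced pairing. Limits of
sequences were used for a related counterexample in
\cite[Example 3.1]{Toumi2013}.

\section{The example}

\subsection{Three sequences and a scalar}

Let \(c\) and \(\ell^\infty\) be the spaces of convergent and of bounded
sequences, with termwise multiplication. Write \(\one=(1,1,\ldots)\), and let
\(\delta_n\) be the \(n\)th unit vector, \(n\geq1\). Give
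\[
 A=c\times c\times c\times\R,
 \qquad
 E=\ell^\infty\times\ell^\infty\times\ell^\infty\times\R
\]
the entrywise order and the supremum norm, and put \(e=(\one,\one,\one,1)\).

\begin{lemma}\label{lem:lattice}
The space \(A\) is a Banach lattice, its norm is the order-unit norm of the
strong order unit \(e\), and \(A^\delta=E\).
\end{lemma}

\begin{proof}
The space \(c\) is a closed sublattice of \(\ell^\infty\), and
\(\norm a\leq\lambda\) means \(|a|\leq\lambda e\). The lattice \(E\) is
Dedekind complete, with entrywise suprema. In it, \(A\) is majorizing because
it contains \(e\), and order dense because it contains every element with
just one nonzero entry.
\end{proof}

\subsection{The product}

For a sequence \(y\), let \(y_\ev=(y_2,y_4,\ldots)\) and
\(y_\od=(y_1,y_3,\ldots)\). For \(a=(x,y,z,t)\) and \(a'=(x',y',z',t')\) in
\(A\), define
\begin{equation}\label{eq:product}
 a*a'=\bigl(x\,y'_\ev,\ \ y\,y',\ \ y_\od\,z',\ \ \lim x\cdot\lim z'\bigr)\in A.
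\end{equation}

\begin{lemma}\label{lem:algebra}
With this product, \(A\) is a \(d\)-algebra and
\(\norm{a*a'}\leq\norm a\norm{a'}\).
\end{lemma}

\begin{proof}
Each entry of \(a*a'\) is an entry or a limit taken from \(a\), times an
entry or a limit taken from \(a'\). This gives bilinearity, the identity
\(|a*a'|=|a|*|a'|\) and the norm bound. For a third element
\(a''=(x'',y'',z'',t'')\), we have
\begin{align*}
 (a*a')*a''&=\bigl(x\,y'_\ev y''_\ev,\ \ y\,y'y'',\ \ y_\od\,y'_\od z'',\ \
   \lim x\cdot\lim y'_\ev\cdot\lim z''\bigr),\\
 a*(a'*a'')&=\bigl(x\,y'_\ev y''_\ev,\ \ y\,y'y'',\ \ y_\od\,y'_\od z'',\ \
   \lim x\cdot\lim y'_\od\cdot\lim z''\bigr).
\end{align*}
These agree because \(y'\) converges.
\end{proof}

\subsection{Why associativity is lost}

\begin{theorem}\label{thm:noextension}
No positive bilinear extension \(\star\) of \(*\) to \(E\) is associative.
\end{theorem}

\begin{proof}
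Let \(s=(0,1,0,1,\ldots)\), and put
\[
 p=(\one,0,0,0),\qquad u=(0,s,0,0),\qquad q=(0,0,\one,0).
\]
For every \(n\) we have \(\delta_{2n}\leq s\leq\one-\delta_{2n-1}\).
Multiplication by a positive element preserves order, so
\begin{align*}
 p\star u&\geq p*(0,\delta_{2n},0,0)=(\delta_n,0,0,0),\\
 u\star q&\leq(0,\one-\delta_{2n-1},0,0)*q=(0,0,\one-\delta_n,0).
\end{align*}
Read entry by entry, for all \(n\), these inequalities say that
\(p\star u\geq p\) and \(u\star q\leq0\). Hence
\[
 (p\star u)\star q\geq p*q=(0,0,0,1),
 \qquad\text{whereas}\qquad
 p\star(u\star q)\leq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further results}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Two-power orthosymmetry}

Toumi \cite[Definition 3.1]{Toumi2013} calls a positive bilinear product
\emph{two-power orthosymmetric} when \((a\star f)\star(g\star b)=0\) for all
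positive \(a,b,f,g\) with \(f\wedge g=0\). Ben Amor showed that this fails
for every positive extension of his product. The same is true here.

\begin{corollary}
Every positive bilinear extension of \eqref{eq:product} to \(E\) fails to be
two-power orthosymmetric.
\end{corollary}

\begin{proof}
Keep \(p,u,q\) as above, and let \(v=(0,\one-s,0,0)\). Then \(u\wedge v=0\)
and \((u+v)*q=q\), so \(v\star q=q-u\star q\geq q\). Therefore
\((p\star u)\star(v\star q)\geq p*q>0\).
\end{proof}

\subsection{Three non-isolated points are needed}

By Kakutani's theorem, a Banach lattice with an order-unit norm is lattice
isometric to \(C(K)\) for some compact Hausdorff space \(K\). For our
algebra, \(K\) consists of three convergent sequences, their three limits,
and one more isolated point.

We use Boulabiar's representation theorem \cite{Boulabiar2004}: for every
\(d\)-algebra product on \(C(K)\), there are \(0\leq w\in C(K)\) and maps
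\(\sigma,\tau\colon K\to K\) such that
\begin{equation}\label{eq:rep}
 (f*g)(k)=w(k)\,f(\sigma k)\,g(\tau k)\qquad(f,g\in C(K),\ k\in K).
\end{equation}

\begin{proposition}\label{prop:minimal}
If a compact Hausdorff space \(K\) has at most two non-isolated points, then
every \(d\)-algebra product on \(C(K)\) extends to a \(d\)-algebra product on
\(C(K)^\delta\).
\end{proposition}

\begin{proof}
The set \(D\) of isolated points is dense in \(K\). As in
Lemma~\ref{lem:lattice}, restriction to \(D\) identifies \(C(K)^\delta\) with
\(\ell^\infty(D)\).

\emph{First, express associativity through \(\sigma\) and \(\tau\).}
Both maps are continuous on \(W=\{w>0\}\), where
\(f\circ\sigma=(f*1)/w\) and \(f\circ\tau=(1*f)/w\). At \(k\in W\),
associativity reads
\begin{equation}\label{eq:assoc}
 w(\sigma k)\,f(\sigma^2k)\,g(\tau\sigma k)\,h(\tau k)
 =w(\tau k)\,f(\sigma k)\,g(\sigma\tau k)\,h(\tau^2k).
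\end{equation}
Thus \(w\circ\sigma=w\circ\tau\) on \(W\), and
\begin{equation}\label{eq:idem}
 \sigma^2=\sigma,\qquad\tau^2=\tau,\qquad\sigma\tau=\tau\sigma
\end{equation}
on the open set \(V=\{k\in W:w(\sigma k)>0\}\). It follows that
\eqref{eq:assoc} holds even for discontinuous \(f,g,h\). Let \(F\) be the set
of points of \(W\) fixed by at least one of \(\sigma,\tau\). Then
\(F\subset V\), and for \(k\in W\) each of \(\sigma k,\tau k\) lies in \(F\)
or outside \(W\).

\emph{Next, choose compatible ultrafilters.}
For each \(m\in K\setminus D\), take a free ultrafilter \(\U_m\) on \(K\)
converging to \(m\). It contains \(D\), since \(K\setminus D\) is finite. For
\(m\in F\setminus D\) and \(\rho\in\{\sigma,\tau\}\), the image
\(\rho\U_m\) converges to \(\rho m\). We arrange that, for all such
\(m\) and \(\rho\),
\begin{equation}\label{eq:compatible}
 \rho\U_m\text{ is principal or equals }\U_{\rho m}.
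\end{equation}
For each \(m\in F\setminus D\), replace \(\U_m\) by \(\sigma\U_m\) if
\(\sigma m=m\) and \(\sigma\U_m\) is free. Then do the same with \(\tau\).
Since \(V\in\U_m\), the identities \eqref{eq:idem} now give
\eqref{eq:compatible} whenever \(\rho m=m\).

It remains to treat the case in which some \(\rho\U_m\) is free and
\(m'=\rho m\) differs from \(m\). Then \(K\setminus D=\{m,m'\}\). By symmetry
assume \(\rho=\tau\), so that \(\sigma m=m\). By \eqref{eq:idem}, both maps
fix \(m'\). Redefine \(\U_{m'}=\tau\U_m\). Then \(\tau\U_{m'}=\U_{m'}\), and
\(\sigma\U_{m'}=\tau\sigma\U_m\) is principal or equals \(\U_{m'}\). So
\eqref{eq:compatible} holds at both points.

\emph{Finally, extend the product.}
Extend each \(f\in\ell^\infty(D)\) to \(K\) by \(f(m)=\lim_{\U_m}f\), and
define \(f\star g\) on \(D\) by the right side of \eqref{eq:rep}. This
bilinear product extends \(*\) and satisfies \(|f\star g|=|f|\star|g|\).
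Formula \eqref{eq:rep} holds for \(\star\) outside \(W\), where both sides
vanish. It also holds at \(m\in F\setminus D\), because \eqref{eq:compatible}
gives \(\lim_{\U_m}f\circ\rho=f(\rho m)\). Hence, at \(k\in D\cap W\), the
two triple products are \(w(k)\) times the two sides of \eqref{eq:assoc}. On
\(D\setminus W\) both are zero. So \(\star\) is associative.
\end{proof}

\end{document}
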